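\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,tikz}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{>0}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[A half-space inequality for disguised toric systems]{A Half-Space Inequality for\\ Disguised Toric Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

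\begin{document}

\begin{abstract}
\noindent Brustenga i Moncus\'i, Craciun and Sorea determined the rate constants for which the complete reaction network on four equally spaced collinear complexes is \emph{disguised toric}. We give a short, self-contained proof of their theorem. It rests on one inequality, valid for every complex balanced realization, and needs neither a reduction to the source vertices nor separate constructions for different chambers. The same inequality gives the disguised toric locus of their rectangle network, and that of the $N$-gon on a line in all chambers.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Under mass-action kinetics, a reaction network generates a system of polynomial differential equations. The best understood of these systems are the \emph{complex balanced} ones, also called \emph{toric} \cite{CDSS}. By the work of Horn and Jackson \cite{HJ}, they have exactly one positive steady state in each stoichiometric compatibility class, and it is locally asymptotically stable. Since different networks can generate the same equations, a system may inherit these properties from a network other than its own. Brustenga i Moncus\'i, Craciun and Sorea \cite{BCS} call such a system \emph{disguised toric}.

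The main result of their paper, \cite[Theorem 4.3]{BCS}, concerns the ``quadrilateral on a line'', the complete directed graph on $3X_1$, $2X_1+X_2$, $X_1+2X_2$, $3X_2$. Its parameter space is divided into four chambers. Three consist entirely of disguised toric systems, and in the fourth the disguised toric locus is bounded by a Segre quadric.

The difficulty is that a complex balanced realization may use any number of vertices, placed anywhere in the plane. The proof in \cite{BCS} handles this through a theorem of Craciun, Jin and Yu \cite[Theorem 4.7]{CJY}, by which the original source vertices suffice. That theorem is proved by deleting the other vertices one at a time and rerouting the flux through them; M\"uller, Deshpande and Regensburger \cite{MDR} recently streamlined this induction. The general methods for computing disguised toric loci in \cite{BCHJR,MDR} start from the same reduction. For the converse, \cite{BCS} builds detailed balanced realizations on a path, by a recursion for the first three chambers and by a separate computation for the fourth. The first three chambers can also be treated with single-target networks \cite{STN}, whose theory uses Birch's theorem.

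Our contribution is a proof in which the unknown realization is never modified or parametrized. We test its balance equations against the maximum of a linear function and a constant, and the additional vertices drop out of the resulting inequality. Two instances of this inequality, multiplied together, give the Segre condition. For the converse, one telescoping sum covers all four chambers and their boundaries. The only outside facts used are the intermediate value theorem and the linear independence of monomials.

Several ingredients come from earlier work. Testing a balanced flux against a convex function is the idea behind the Lyapunov function of \cite{HJ}, where the test function is an exponential. Piecewise linear test functions are classical in the theory of majorization \cite{HLP}, and sweeping a network by a hyperplane is familiar from endotactic networks \cite{CNP}. Working with fluxes follows \cite{CJY,BCHJR}. The realizations that we write down are those of \cite{BCS}; for the path, we put their rate constants in closed form. To our knowledge, the half-space inequality has not been used in this subject before.

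The paper is organized as follows. Section~\ref{sec:prelim} fixes the terminology, Section~\ref{sec:half} proves the inequality, and Section~\ref{sec:quad} proves the main theorem. The last two sections are further applications and are not needed for that proof. Section~\ref{sec:rect} recovers the disguised toric locus of the rectangle network of \cite{BCS} without computer algebra. Section~\ref{sec:ngon} treats the $N$-gon on a line, for which \cite{BCS} settles the single-sign-change chambers.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the notions we need from \cite{BCS}. Vectors are written in bold, and $\bx^{\by}=x_1^{y_1}\cdots x_n^{y_n}$.

\begin{definition}
An \emph{E-graph}, or \emph{reaction network}, is a finite directed graph $G=(V,E)$ with $V\subseteq\R^n$ and without loops or multiple edges. Together with \emph{rate constants} $\bk\in\Rp^E$, it \emph{generates} the system $\dot\bx=F_{G,\bk}(\bx)$, where
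\[
F_{G,\bk}(\bx)\coloneqq\sum_{\by\to\by'\in E}k_{\by\to\by'}\,\bx^{\by}(\by'-\by).
\]
\end{definition}

\begin{definition}
The \emph{flux} of the reaction $\by\to\by'$ at a state $\bz\in\Rp^n$ is $k_{\by\to\by'}\bz^{\by}$. The pair $(G,\bk)$ is \emph{complex balanced at $\bz$} if, at each vertex, the total incoming flux (the \emph{inflow}) equals the total outgoing flux (the \emph{outflow}). It is \emph{detailed balanced at $\bz$} if each reaction has a reverse reaction with the same flux; this implies complex balance.
\end{definition}

\begin{definition}\label{def:dt}
A \emph{realization} of a system $\dot\bx=f(\bx)$ is an E-graph $H$ with rate constants $\boldsymbol\kappa$ such that $F_{H,\boldsymbol\kappa}=f$ on $\Rp^n$. The system is \emph{disguised toric} if some realization is complex balanced at some state. The \emph{toric locus} of $G$ consists of the $\bk$ for which $(G,\bk)$ is complex balanced at some state, and the \emph{disguised toric locus} of those for which $\dot\bx=F_{G,\bk}(\bx)$ is disguised toric.
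\end{definition}

In \cite{BCS} the equality $F_{H,\boldsymbol\kappa}=f$ is required on the closed orthant. All realizations constructed below satisfy it there, so our results hold under either convention.

\begin{remark}\label{rmk:coeff}
Finitely many distinct monomials $\bx^{\by}$ with real exponents are linearly independent on $\Rp^n$: along the curve $(e^{a_1t},\dots,e^{a_nt})$, for generic $a_1,\dots,a_n$, they are exponentials with distinct growth rates. Hence, in any realization of $f$ and for any $\by\in\R^n$, the sum $\sum_{\by'}\kappa_{\by\to\by'}(\by'-\by)$ over the reactions leaving $\by$ is the coefficient of $\bx^{\by}$ in $f$. In particular, it vanishes if $\bx^{\by}$ does not occur in $f$.
\end{remark}

\section{A half-space inequality}\label{sec:half}

In this section we show that, at a complex balanced state, the terms of $f$ whose exponents lie in a half-space cannot add up to a vector pointing deeper into that half-space.

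\begin{lemma}\label{lem:half}
Let $f(\bx)=\sum_i\bx^{\by_i}\bu_i$ be a finite sum with $\by_i,\bu_i\in\R^n$. Suppose that $\dot\bx=f(\bx)$ has a realization which is complex balanced at $\bz$. Then, for all $\bw\in\R^n$ and $r\in\R$,
\[
\sum_{i\,:\ \bw\cdot\by_i>r}\bz^{\by_i}\,(\bw\cdot\bu_i)\le0 .
\]
\end{lemma}

\begin{proof}
Let $(H,\boldsymbol\kappa)$ be the realization, and put $h(\by)\coloneqq\max\{\bw\cdot\by,\,r\}$. Since $h(\by')\ge\bw\cdot\by'$ and $h(\by')\ge r$, we have
\[
h(\by')-h(\by)\ \ge\
\begin{cases}
\bw\cdot(\by'-\by)&\text{if }\bw\cdot\by>r,\\
0&\text{otherwise.}
\end{cases}
\]
Multiplying by the flux of $\by\to\by'$ and summing over the reactions of $H$ gives
\[
\sum_{\by\to\by'}\kappa_{\by\to\by'}\bz^{\by}\bigl(h(\by')-h(\by)\bigr)
\ \ge\
\sum_{\by\,:\ \bw\cdot\by>r}\bz^{\by}\;\bw\cdot\sum_{\by'}\kappa_{\by\to\by'}(\by'-\by).
\]
On the left, the value of $h$ at each vertex is multiplied by the inflow minus the outflow there, so the left side is zero. By Remark~\ref{rmk:coeff}, the right side is the sum in the statement.
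\end{proof}

\section{Quadrilateral on a line}\label{sec:quad}

In this section $G$ is the complete directed graph on
\[
\by_1=(3,0),\qquad\by_2=(2,1),\qquad\by_3=(1,2),\qquad\by_4=(0,3),
\]
and $k_{ij}>0$ is the rate constant of $\by_i\to\by_j$. With $\bv\coloneqq(-1,1)$ we have $\by_j-\by_i=(j-i)\bv$. Therefore $F_{G,\bk}(\bx)=\sum_{i=1}^4c_i\,\bx^{\by_i}\,\bv$, where
\begin{align*}
c_1&=k_{12}+2k_{13}+3k_{14}>0, & c_2&=-k_{21}+k_{23}+2k_{24},\\
c_3&=-2k_{31}-k_{32}+k_{34}, & c_4&=-3k_{41}-2k_{42}-k_{43}<0.
\end{align*}

\begin{definition}
Put $k_i^*\coloneqq|c_i|$. The signs of $c_2$ and $c_3$ divide $\Rp^{12}$ into four \emph{chambers}:\footnote{The numbering is that of Figure 4, Definition 4.2 and the proof of Theorem 4.3 in \cite{BCS}. In Proposition 4.1 there, the inequalities in items (2) and (4) are interchanged relative to the figure.}
\[
\mathcal C_1:\ c_2,c_3\ge0,\qquad
\mathcal C_2:\ c_2\ge0\ge c_3,\qquad
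\mathcal C_3:\ c_2,c_3\le0,\qquad
\mathcal C_4:\ c_2\le0\le c_3 .
\]
The first three are the \emph{single-sign-change chambers}.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1,>=stealth]
\fill[gray!15] (-0.7,1.5) rectangle (3.6,3.5);
\draw[dashed] (-0.7,1.5)--(3.6,1.5);
\draw[->] (-0.2,0)--(3.9,0) node[right]{$X_1$};
\draw[->] (0,-0.2)--(0,3.8) node[above]{$X_2$};
\draw[->,very thick,cyan] (3,0)--(2.6,0.4);
\draw[->,very thick,cyan] (2,1)--(2.4,0.6);
\draw[->,very thick,cyan] (1,2)--(0.6,2.4);
\draw[->,very thick,cyan] (0,3)--(0.4,2.6);
\fill (3,0) circle (1.8pt) node[below]{$\by_1$};
\fill (2,1) circle (1.8pt) node[left]{$\by_2$};
\fill (1,2) circle (1.8pt) node[right]{$\by_3$};
\fill (0,3) circle (1.8pt) node[left]{$\by_4$};
\end{tikzpicture}
\caption{The directions of the vectors $c_i\bv$ in the chamber $\mathcal C_4$, and the half-plane $X_2>3/2$.}
\label{fig:cut}
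\end{figure}

\begin{theorem}[{\cite[Theorem 4.3]{BCS}}]\label{thm:main}
The system generated by $G$ and $\bk\in\Rp^{12}$ is disguised toric if and only if
\begin{enumerate}
\item $\bk\in\mathcal C_1\cup\mathcal C_2\cup\mathcal C_3$, or
\item $\bk\in\mathcal C_4$ and $k_2^*k_3^*\le k_1^*k_4^*$.
\end{enumerate}
In both cases it has a detailed balanced realization.
\end{theorem}

\begin{proof}
Given a state $\bz\in\Rp^2$, write $m_i\coloneqq c_i\bz^{\by_i}$, so that $m_1>0>m_4$. Since $\by_2+\by_3=\by_1+\by_4$, the inequality in (2) is equivalent, for any $\bz$, to
\begin{equation}\label{eq:segre}
|m_2m_3|\le|m_1m_4| .
\end{equation}

\emph{Necessity.} Suppose that some realization is complex balanced at $\bz$. Apply Lemma~\ref{lem:half} with $r=3/2$, first to $\bw=(0,1)$ as in Figure~\ref{fig:cut}, and then to $\bw=(1,0)$. We obtain
\[
m_3+m_4\le0\qquad\text{and}\qquad m_1+m_2\ge0 .
\]
If (1) fails, then $\bk\in\mathcal C_4$, and these inequalities read $|m_3|\le|m_4|$ and $|m_2|\le|m_1|$. Their product is \eqref{eq:segre}.

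\emph{Sufficiency.} Assume (1) or (2). Since $c_1>0>c_4$, there is $\tau>0$ with $c_1+c_2\tau+c_3\tau^2+c_4\tau^3=0$. Take $\bz=(1,\tau)$ and $s_j\coloneqq m_1+\dots+m_j$. Then
\[
s_0=s_4=0,\qquad s_1=m_1>0,\qquad s_3=-m_4>0 .
\]
If $s_2=m_1+m_2=-m_3-m_4$ were negative, we would have $-m_2>m_1>0$ and $m_3>-m_4>0$. The signs would rule out (1), and the product would violate \eqref{eq:segre}, ruling out (2). So $s_2\ge0$.

For $j=1,2,3$, give both reactions $\by_j\rightleftharpoons\by_{j+1}$ the flux $s_j$ at $\bz$. That is, take the rate constants $s_j/\bz^{\by_j}$ forward and $s_j/\bz^{\by_{j+1}}$ backward, and omit the pair if $s_j=0$. This network is detailed balanced at $\bz$, and it generates
\begin{equation}\label{eq:tele}
\sum_{j}s_j\Bigl(\frac{\bx^{\by_j}}{\bz^{\by_j}}-\frac{\bx^{\by_{j+1}}}{\bz^{\by_{j+1}}}\Bigr)\bv
=\sum_{i}(s_i-s_{i-1})\frac{\bx^{\by_i}}{\bz^{\by_i}}\,\bv
=\sum_{i}c_i\,\bx^{\by_i}\,\bv,
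\end{equation}
which is $F_{G,\bk}(\bx)$.
\end{proof}

\begin{remark}
The proof of necessity in \cite{BCS} also compares $|m_3|$ with $|m_4|$. There the comparison is read off from the balance equation at $\by_4$, once \cite[Theorem 4.7]{CJY} has removed all vertices other than $\by_1,\dots,\by_4$. Lemma~\ref{lem:half} gives it directly for an arbitrary realization.
\end{remark}

\section{A network with empty toric locus}\label{sec:rect}

In this section we apply Lemma~\ref{lem:half} to the two-dimensional network of \cite[Section 6]{BCS}. Its disguised toric locus was found there by computing a polynomial with $346$ terms.

Fix $A,B,\alpha,\beta>0$. Now let $G$ have the sources $\by_1=(0,0)$, $\by_2=(A,0)$, $\by_3=(A,B)$, $\by_4=(0,B)$. One reaction leaves each $\by_i$, with rate constant $k_i$, and the reaction vectors are, in order,
\[
(\alpha A,\beta B),\qquad(-\alpha A,\beta B),\qquad(-\alpha A,-\beta B),\qquad(\alpha A,-\beta B).
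\]
Unless $\alpha=\beta=1$, the sources have no inflow, and so the toric locus is empty.

\begin{theorem}[{\cite[Corollary 6.2]{BCS}}]
The system generated by $G$ and $\bk\in\Rp^4$ is disguised toric if and only if
\[
(\alpha-\beta)^2k_2k_4\le(\alpha+\beta)^2k_1k_3
\qquad\text{and}\qquad
(\alpha-\beta)^2k_1k_3\le(\alpha+\beta)^2k_2k_4 .
\]
\end{theorem}

\begin{proof}
After exchanging the coordinates if necessary, we may assume $\alpha\le\beta$. The equation $F_{G,\bk}(\bz)=0$ says that
\[
k_1\bz^{\by_1}=k_3\bz^{\by_3}\eqqcolon P\qquad\text{and}\qquad k_2\bz^{\by_2}=k_4\bz^{\by_4}\eqqcolon Q .
\]
This prescribes the product and the quotient of $z_1^A$ and $z_2^B$, so there is exactly one positive solution $\bz$. As $P^2/Q^2=k_1k_3/(k_2k_4)$, the stated condition is
\begin{equation}\label{eq:PQ}
(\beta-\alpha)Q\le(\alpha+\beta)P\qquad\text{and}\qquad(\beta-\alpha)P\le(\alpha+\beta)Q .
\end{equation}

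Suppose that some realization is complex balanced at some state. The vector field there is the sum of the vertices weighted by inflow minus outflow, so it vanishes, and the state is $\bz$. For $-1<\theta<1$, take $\bw=(1/A,\theta/B)$ and $r=\max\{0,\theta\}$. The sources with $\bw\cdot\by_i>r$ are $\by_2$ and $\by_3$, so Lemma~\ref{lem:half} gives $(\theta\beta-\alpha)Q\le(\alpha+\theta\beta)P$. Letting $\theta\to\pm1$ yields \eqref{eq:PQ}.

Conversely, \eqref{eq:PQ} says that the intervals $P\cdot[\beta-\alpha,\alpha+\beta]$ and $Q\cdot[\beta-\alpha,\alpha+\beta]$ meet. So there are $a_1,a_2\in[0,\alpha]$ with
\[
D\coloneqq(\alpha+\beta-2a_1)P-(\alpha+\beta-2a_2)Q=0 .
\]
Put $a_3=a_1$ and $a_4=a_2$. As in \cite{BCS}, replace the reaction at $\by_i$ by the horizontal, vertical and diagonal reactions to the other corners, with rate constants $k_i(\alpha-a_i)$, $k_i(\beta-a_i)$ and $k_ia_i$, omitting those that vanish. The generated system does not change. At $\bz$, the vertex $\by_1$ has outflow $(\alpha+\beta-a_1)P$ and inflow $a_1P+(\alpha+\beta-2a_2)Q$, whose difference is $D$. In the same way the difference is $D$ at $\by_3$ and $-D$ at $\by_2$ and $\by_4$. Hence this realization is complex balanced.
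\end{proof}

\section{The \texorpdfstring{$N$}{N}-gon on a line}\label{sec:ngon}

In this section we extend Theorem~\ref{thm:main} to the complete directed graph $G$ on the points $\by_i=(N-i,\,i-1)$, where $1\le i\le N$ and $N\ge2$. As in Section~\ref{sec:quad}, we have $F_{G,\bk}(\bx)=\sum_ic_i\,\bx^{\by_i}\,\bv$ with $c_i=\sum_{j\ne i}(j-i)k_{ij}$, and $c_1>0>c_N$. Put
\[
p(\lambda)\coloneqq c_1+c_2\lambda+\dots+c_N\lambda^{N-1}.
\]

\begin{theorem}\label{thm:ngon}
For the system generated by $G$ and $\bk$, the following are equivalent:
\begin{enumerate}
\item it is disguised toric;
\item $p(\lambda)=(\tau-\lambda)\,q(\lambda)$ for some $\tau>0$ and some polynomial $q$ with nonnegative coefficients;
\item it has a detailed balanced realization on a subgraph of $\by_1\rightleftharpoons\cdots\rightleftharpoons\by_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\tau>0$ put $s_j\coloneqq\sum_{i\le j}c_i\tau^{i-1}$, so that $s_0=0$ and $s_N=p(\tau)$. If $s_N=0$, then comparing coefficients shows that
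\[
p(\lambda)=(\tau-\lambda)\sum_{j=1}^{N-1}s_j\,\tau^{-j}\lambda^{j-1}.
\]
Thus (2) says that, for some $\tau>0$, all the $s_j$ are nonnegative and $s_N=0$.

Assume (1), with complex balance at $\bz$, and let $\tau=z_2/z_1$. Then $\bz^{\by_i}=z_1^{N-1}\tau^{i-1}$. Lemma~\ref{lem:half} with $\bw=(1,0)$ and $r=N-j-1$ gives $s_j\ge0$ for $1\le j\le N$. With $\bw=(0,1)$ and $r=-1$ it gives $s_N\le0$. This proves (2).

Assume (2), and give both reactions $\by_j\rightleftharpoons\by_{j+1}$ the flux $s_j$ at $\bz=(1,\tau)$. The identity \eqref{eq:tele} holds unchanged and proves (3). Finally, (3) implies (1) by definition.
\end{proof}

\begin{corollary}[{\cite[Theorems 3.1 and 7.2]{BCS}}]
If $c_1,\dots,c_l\ge0\ge c_{l+1},\dots,c_N$ for some $l$, then the system is disguised toric. For $N=3$ this is the case for every $\bk$.
\end{corollary}

\begin{proof}
Since $c_1>0>c_N$, the polynomial $p$ has a positive root $\tau$. The sums $s_j$ first increase weakly from $s_0=0$ and then decrease weakly to $s_N=0$. So they are nonnegative, and Theorem~\ref{thm:ngon} applies. For $N=3$, take $l=2$ if $c_2\ge0$ and $l=1$ otherwise.
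\end{proof}

\begin{thebibliography}{99}

\bibitem{BCHJR} B.~Boros, G.~Craciun, O.~Henriksson, J.~Jin and D.~Rojas La Luz, \emph{A flux-based approach for analyzing the disguised toric locus of reaction networks}, arXiv:2510.03621 (2025).

\bibitem{BCS} L.~Brustenga i Moncus\'i, G.~Craciun and M.-\c{S}.~Sorea, \emph{Disguised toric dynamical systems}, J. Pure Appl. Algebra \textbf{226} (2022), 107035. Statements are cited by their numbers in arXiv:2006.01289.

\bibitem{CDSS} G.~Craciun, A.~Dickenstein, A.~Shiu and B.~Sturmfels, \emph{Toric dynamical systems}, J. Symbolic Comput. \textbf{44} (2009), 1551--1565.

\bibitem{CJY} G.~Craciun, J.~Jin and P.~Y.~Yu, \emph{An efficient characterization of complex-balanced, detailed-balanced, and weakly reversible systems}, SIAM J. Appl. Math. \textbf{80} (2020), 183--205.

\bibitem{STN} G.~Craciun, J.~Jin and P.~Y.~Yu, \emph{Single-target networks}, Discrete Contin. Dyn. Syst. Ser. B \textbf{27} (2022), no.~2; arXiv:2006.01192.

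\bibitem{CNP} G.~Craciun, F.~Nazarov and C.~Pantea, \emph{Persistence and permanence of mass-action and power-law dynamical systems}, SIAM J. Appl. Math. \textbf{73} (2013), 305--329.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, \emph{Inequalities}, Cambridge University Press, 1934.

\bibitem{HJ} F.~Horn and R.~Jackson, \emph{General mass action kinetics}, Arch. Rational Mech. Anal. \textbf{47} (1972), 81--116.

\bibitem{MDR} S.~M\"uller, A.~Deshpande and G.~Regensburger, \emph{Disguised complex balance via positive algebraic geometry}, arXiv:2607.04810 (2026).

\end{thebibliography}

\end{document}
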